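\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newenvironment{proof}{\noindent{\bf Proof}:}{\vskip 5mm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}

\newcommand{\sr}{\rightarrow}
\newcommand{\el}[1]{\langle #1\rangle}
\newcommand{\at}[1]{\mathbin{|_{#1}}}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{{\bf d}}
\numberwithin{equation}{section}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Monad structures on polynomial functors: units}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which polynomial endofunctors of the category of sets carry a monad structure, not necessarily cartesian, and with which units. The main construction starts from a monad $T$ whose unit has the set of positions $K$. It produces a factorization $T\cong\prod_{k\in K}T_k$ and a $K$-sorted monad, with one position in each unit, from which $T$ is recovered.

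It follows that every monad on the list functor has the singleton as its unit, which answers a question of McDermott, Pir\'og and Uustalu. On non-empty lists the possible units are exactly $[x]$ and $[x,x]$.
\end{abstract}

\tableofcontents

\section{Introduction}

Polynomial functors on sets, which are also studied under the name of containers \cite{AAG}, are the functors of the form
$$T(X)=\coprod_{s\in S}X^{P_s}$$
The elements of $S$ are called shapes and the elements of $P_s$ the positions of $s$. The monad structures on such functors that have cartesian unit and multiplication are well understood \cite{CJ}, \cite{GK}. Much less is known about arbitrary monad structures. Uustalu \cite{Uustalu} rewrote their axioms as equations on shapes and positions, but this does not tell when the equations can be solved. Niu and Spivak \cite{NS} ask for a characterization of these monads.

The question is non-trivial already for the list functor $\coprod_{n\ge 0}X^n$. McDermott, Pir\'og and Uustalu \cite{MPU}, \cite{MPUlib} found infinitely many monad structures on it, all with the unit $x\mapsto [x]$. On non-empty lists they also found the unit $x\mapsto [x,x]$. They left open whether a monad on lists can have a unit other than the singleton. We show that it cannot, and we solve the same problem for every polynomial functor.

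There are two parts. In the first a monad structure on $T$ is given and we take it apart. In the second only $T$ is given and we decide which units occur.

The unit of a monad on $T$ is determined by a shape $e$. Let $K=P_e$. In Section \ref{Sec.1} we view $e$ as a $K$-ary operation $\dd$ on the sets $T(X)$ and prove the identity
$$\dd_k\,\dd_l\,t_{k,l}=\dd_k\,t_{k,k}$$
It fails for monads in general. Here it is forced by the polynomial form of $T$.

In Section \ref{Sec.2} we use $\dd$ to split both the shapes and the positions. The result is an isomorphism of functors
$$\alpha:\prod_{k\in K}T_k\sr T$$
where each $T_k$ is polynomial and contributes exactly one position to $e$.

In general $\alpha$ does not present $T$ as a product of monads, since the multiplication may move data between the factors. In Section \ref{Sec.3} we describe how it does so. Every position receives a colour in $K$, the family $(T_k)$ becomes a monad $T'$ on $K$-sorted sets, and $T$ is the one-sorted monad defined by $T'$ (Theorem \ref{th.structure}). This reduces the question of Niu and Spivak to many-sorted monads with cartesian unit. We do not classify the multiplications of those.

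In Section \ref{Sec.4} we show that any shape with one position is the unit of some monad. In Section \ref{Sec.5} we deduce that the existence of a factorization as above is sufficient as well as necessary for $e$ to be a unit (Theorem \ref{th.unit}). We also list the polynomial functors that are monads (Theorem \ref{th.exist}), and prove the inequalities
$$m\le |K|\le m+a_{m+1}$$
Here $a_n$ is the number of shapes with $n$ positions and $m$, assumed finite, is the least $n$ with $a_n\ne 0$.

Section \ref{Sec.6} contains the applications. Besides the statement about lists (Corollary \ref{cor.lists}) they include a complete description of the monads on the functors $A\times X^n$, and an obstruction to composing monads.

Several ingredients are classical. Idempotent operations that satisfy the displayed identity are the diagonal operations of P\l onka \cite{Plonka}, and Lemma \ref{l.shapes} is the known decomposition of a set with such an operation. The passage between many-sorted algebras and one-sorted algebras with a diagonal operation is treated in \cite{Barr} and \cite{MRS}. The first case of Construction \ref{c.linear} is the ``global failure'' monad of \cite{MPU}, \cite{MPUlib}, written for a general polynomial functor. What we add is that the unit of a monad on a polynomial functor is always diagonal, that the resulting factors are again polynomial, and the criteria that follow. Two special cases, the functor $1+X^2$ \cite{Winitzki} and the zip structure on possibly infinite lists \cite{MP}, have long been discussed by functional programmers, and we claim no priority for them.

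We work in ZFC. The axiom of choice is used only in the second part. When a later argument depends on the particular way in which an object is built, we state the specification as a Problem and give the object in a separately numbered Construction. The standard facts on many-sorted monads that we use are collected in the appendix.

\section{The factorization defined by a monad structure}

\subsection{The operation $\dd$ and the notation $t\at{k}u$}
\label{Sec.1}

Let $T$ be the polynomial functor defined by a set $S$ and a family of sets $(P_s)_{s\in S}$. These sets need not be finite. We write $s\el{x_p}_p$, or $s\el{x}$, for the element of $T(X)$ given by $s\in S$ and $x:P_s\sr X$. For $w:X\sr Y$ one has
$$T(w)(s\el{x_p}_p)=s\el{w(x_p)}_p$$
In particular $s\el{p}_p\in T(P_s)$ is the element given by the identity function, and every element of shape $s$ is an image of it. The cardinality of $P_s$ is the {\em arity} of $s$.

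We identify $T(\{*\})$ with $S$, so that the shape of an element is its image under $T(X)\sr T(\{*\})$. A polynomial functor preserves injections, and for $X\subset Y$ we regard $T(X)$ as a subset of $T(Y)$.

We use the substitution form of the definition of a monad \cite{Manes}.
\begin{definition}
\label{d.monad}
A monad structure on $T$ consists of functions $\eta:X\sr T(X)$ and of elements $t\star f\in T(Y)$, given for all $t\in T(X)$ and $f:X\sr T(Y)$, such that
\begin{align}
\eta(x)\star f&=f(x)\label{M1}\\
t\star\eta&=t\label{M2}\\
(t\star f)\star g&=t\star(x\mapsto f(x)\star g)\label{M3}\\
T(w)(t)&=t\star(x\mapsto\eta(w(x)))\label{M4}
\end{align}
\end{definition}
These axioms imply that $\eta$ is natural and that
\begin{equation}
\label{M5}
T(w)(t\star f)=t\star(x\mapsto T(w)(f(x)))\qquad T(w)(t)\star g=t\star(x\mapsto g(w(x)))
\end{equation}

Until the end of Section \ref{Sec.3} we fix a monad structure on $T$. Let $e=\eta(*)\in S$ and $K=P_e$. We call $e$ the {\em unit shape}. By naturality, $\eta(x)$ is the element of shape $e$ with $x$ in every position.

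For a family $(t_k)_{k\in K}$ of elements of $T(X)$ set
$$\dd_k\,t_k=e\el{k}_k\star(k\mapsto t_k)\in T(X)$$
The index $k$ is bound in this notation.
\begin{lemma}
\label{l.d}
One has:
\begin{enumerate}
\item $\dd_k\,t=t$ for a constant family,
\item $\dd_k\,\eta(x_k)=e\el{x_k}_k$,
\item $(\dd_k\,t_k)\star f=\dd_k\,(t_k\star f)$, and $\dd$ commutes with the functions $T(w)$,
\item $\dd_k\,\dd_l\,t_{k,l}=\dd_k\,t_{k,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A constant family factors through $K\sr\{*\}$, which takes $e\el{k}_k$ to $\eta(*)$. Hence the first assertion follows from (\ref{M5}) and (\ref{M1}). The second is an instance of (\ref{M4}). The third follows from (\ref{M3}) and (\ref{M4}).

For the fourth consider
$$v=\dd_k\,\dd_l\,\eta(k,l)\in T(K\times K)$$
By the first three assertions,
$$T(pr_1)(v)=\dd_k\,\dd_l\,\eta(k)=e\el{k}_k\qquad T(pr_2)(v)=\dd_k\,\dd_l\,\eta(l)=e\el{l}_l$$
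So $v$ has shape $e$, and both coordinates of its entry at a position $k$ equal $k$. That is,
\begin{equation}
\label{eq.diag}
\dd_k\,\dd_l\,\eta(k,l)=e\el{(k,k)}_k=\dd_k\,\eta(k,k)
\end{equation}
It remains to apply $-\star((k,l)\mapsto t_{k,l})$ to both sides and to use the third assertion and (\ref{M1}).
\end{proof}
For $k\in K$ and $t,u\in T(X)$ let $t\at{k}u$ be the value of $\dd$ on the family that equals $t$ at $k$ and $u$ at all other indices.
\begin{lemma}
\label{l.at}
One has $t\at{k}t=t$ and
\begin{align}
\dd_k\,(t_k\at{k}u_k)&=\dd_k\,t_k\label{E1}\\
(\dd_l\,t_l)\at{k}u&=t_k\at{k}u\label{E2}
\end{align}
\end{lemma}
\begin{proof}
The first equality is Lemma \ref{l.d}(1). The left hand side of (\ref{E1}) is $\dd_k\,\dd_l\,v_{k,l}$ for a family with $v_{k,k}=t_k$. Since $u=\dd_l\,u$, the left hand side of (\ref{E2}) is $\dd_j\,\dd_l\,v_{j,l}$, where $v_{k,l}=t_l$ and $v_{j,l}=u$ for $j\ne k$. In both cases Lemma \ref{l.d}(4) gives the right hand side.
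\end{proof}

\subsection{The functors $T_k$ and the isomorphism $\alpha$}
\label{Sec.2}

The operations $\dd$ and $\at{k}$ are defined in particular on $S=T(\{*\})$. By Lemma \ref{l.d}(3) they commute with taking shapes. For $k\in K$ set
$$S_k=\{\sigma\in S\,:\,\sigma\at{k}e=\sigma\}$$
The shape $e$ belongs to every $S_k$.
\begin{lemma}
\label{l.shapes}
The function $\prod_k S_k\sr S$ given by $(\sigma_k)_k\mapsto\dd_k\,\sigma_k$ is a bijection. Its inverse is $s\mapsto(s\at{k}e)_k$.
\end{lemma}
\begin{proof}
By (\ref{E2}), $(s\at{k}e)\at{k}e=s\at{k}e$, so $s\at{k}e\in S_k$. By (\ref{E1}) and Lemma \ref{l.d}(1), $\dd_k\,(s\at{k}e)=s$. By (\ref{E2}), $(\dd_l\,\sigma_l)\at{k}e=\sigma_k\at{k}e=\sigma_k$.
\end{proof}
Next we distribute the positions of a shape among the elements of $K$.
\begin{lemma}
\label{l.out}
For any $s\in S$ there is a unique function $o_s:P_s\sr K$ such that for all sets $X$ and all $x:K\times P_s\sr X$ one has
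\begin{equation}
\label{eq.out}
\dd_k\,s\el{x_{k,p}}_p=s\el{x_{o_s(p),p}}_p
\end{equation}
The function $o_e$ is the identity.
\end{lemma}
\begin{proof}
The function $T(pr_2)$ takes $\dd_k\,s\el{(k,p)}_p$ to $\dd_k\,s\el{p}_p=s\el{p}_p$. Therefore the former element equals $s\el{(o_s(p),p)}_p$ for a unique $o_s$. Applying $T(x)$ we obtain (\ref{eq.out}). The last assertion is (\ref{eq.diag}).
\end{proof}
For $\sigma\in S_k$ let $Q_{k,\sigma}=o_\sigma^{-1}(k)$, and define a polynomial functor
$$T_k(X)=\coprod_{\sigma\in S_k}X^{Q_{k,\sigma}}$$
We have $Q_{k,e}=\{k\}$. Thus $e$, as a shape of $T_k$, has arity one.

Let $(\sigma_k)_k\in\prod_k S_k$, $s=\dd_k\,\sigma_k$ and $W=\coprod_k P_{\sigma_k}$. The element $\dd_k\,\sigma_k\el{(k,q)}_q$ of $T(W)$ has shape $s$. It is therefore $s\el{\phi}$ for a unique $\phi:P_s\sr W$. By naturality, for any $y:W\sr X$,
\begin{equation}
\label{eq.phi}
\dd_k\,\sigma_k\el{y(k,q)}_q=s\el{y(\phi(p))}_p
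\end{equation}
\begin{lemma}
\label{l.phi}
The function $\phi$ is a bijection from $P_s$ onto the subset $W'=\coprod_k Q_{k,\sigma_k}$ of $W$.
\end{lemma}
\begin{proof}
We write $\sigma\el{0}$ and $\sigma\el{1}$ for the elements of $T(\{0,1\})$ of shape $\sigma$ with constant entries.

First we show that the image of $\phi$ lies in $W'$. Let $y$ equal $0$ on $W'$ and $1$ elsewhere. By (\ref{eq.out}),
$$\sigma_k\el{y(k,q)}_q=\sigma_k\el{0}\at{k}\sigma_k\el{1}$$
By (\ref{E1}) the left hand side of (\ref{eq.phi}) is then $\dd_k\,\sigma_k\el{0}=s\el{0}$. Hence $y(\phi(p))=0$ for all $p$.

Next we show that $\phi$ is injective. Let $X=P_s\amalg\{*\}$ and $t=s\el{p}_p\in T(X)$. The element $t\at{k}\eta(*)$ has shape $s\at{k}e=\sigma_k$. So there is $y:W\sr X$ such that $t\at{k}\eta(*)=\sigma_k\el{y(k,q)}_q$ for all $k$. By (\ref{E1}) the left hand side of (\ref{eq.phi}) equals $\dd_k\,t=t$. Hence $y(\phi(p))=p$ for all $p$.

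Finally let $y$ equal $0$ on the image of $\phi$ and $1$ elsewhere. By (\ref{eq.phi}),
$$\dd_l\,\sigma_l\el{y(l,q)}_q=\dd_l\,\sigma_l\el{0}$$
Applying $-\at{k}\sigma_k\el{0}$ to both sides and using (\ref{E2}) we get
$$\sigma_k\el{y(k,q)}_q\at{k}\sigma_k\el{0}=\sigma_k\el{0}$$
By (\ref{eq.out}), the entry of the left hand side at $q\in Q_{k,\sigma_k}$ is $y(k,q)$. Hence $y$ vanishes on $W'$, that is, $W'$ is contained in the image of $\phi$.
\end{proof}
\begin{problem}
\label{p.alpha}
To construct an isomorphism of functors
$$\alpha:\prod_{k\in K}T_k\sr T$$
such that for all $\sigma_k\in S_k$ and $y_k:P_{\sigma_k}\sr X$ one has
\begin{equation}
\label{eq.alpha}
\alpha\big((\sigma_k\el{y_k|_{Q_{k,\sigma_k}}})_k\big)=\dd_k\,\sigma_k\el{y_k}
\end{equation}
\end{problem}
\begin{construction}\rm
\label{c.alpha}
An element of $\prod_k T_k(X)$ is a family $(\sigma_k)_k\in\prod_k S_k$ together with a function $y:W'\sr X$. We let $\alpha$ take it to $s\el{y(\phi(p))}_p$, with $s$, $W'$ and $\phi$ as above. This is natural in $X$. It is a bijection on shapes by Lemma \ref{l.shapes}, and a bijection between the elements of corresponding shapes by Lemma \ref{l.phi}. Equality (\ref{eq.alpha}) is (\ref{eq.phi}).
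\end{construction}
By construction, $\alpha$ preserves arities and takes the shape $(e)_k$ to $e$. If $K=\emptyset$ it identifies $T$ with the constant functor $1$.

Let $\pi_k:T\sr T_k$ be the components of $\alpha^{-1}$. Two elements of $T(X)$ with the same images under all $\pi_k$ are equal.
\begin{lemma}
\label{l.pi}
One has:
\begin{enumerate}
\item $\pi_k(\dd_l\,t_l)=\pi_k(t_k)$,
\item $\pi_k(\sigma\el{y})=\sigma\el{y|_{Q_{k,\sigma}}}$ for $\sigma\in S_k$,
\item if $\pi_k(t)=\pi_k(u)$ then $t\at{k}u=u$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the functions involved are natural and the functors preserve injections. We may therefore enlarge $X$ and assume that it has an element $x_0$.

The shape of $t_l\at{l}\eta(x_0)$ lies in $S_l$. Write this element as $\sigma_l\el{y_l}$. By (\ref{E1}) and (\ref{eq.alpha}),
$$\pi_k(\dd_l\,t_l)=\sigma_k\el{y_k|_{Q_{k,\sigma_k}}}$$
The right hand side depends only on $t_k$ and $x_0$. So we may replace $(t_l)_l$ by the constant family $t_k$, which proves the first assertion.

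For the second, apply (\ref{eq.alpha}) to the family that equals $\sigma\el{y}$ at $k$ and $\eta(x_0)$ elsewhere, and use the first assertion. For the third, the first assertion shows that both sides have the same image under every $\pi_l$.
\end{proof}

\subsection{Colours of positions and the $K$-sorted monad $T'$}
\label{Sec.3}

The function $o_s$ tells to which factor a position belongs. A second function tells from which factor the position reads when something is substituted into it.
\begin{lemma}
\label{l.in}
For any $s\in S$ there is a unique function $i_s:P_s\sr K$ such that for all sets $Z$ and all families $t_{p,l}\in T(Z)$ one has
\begin{equation}
\label{eq.in}
s\el{p}_p\star(p\mapsto\dd_l\,t_{p,l})=s\el{p}_p\star(p\mapsto t_{p,i_s(p)})
\end{equation}
The function $i_e$ is the identity.
\end{lemma}
\begin{proof}
Let $v=s\el{p}_p\star(p\mapsto\dd_l\,\eta(p,l))\in T(P_s\times K)$. By (\ref{M5}), Lemma \ref{l.d} and (\ref{M2}) we have $T(pr_1)(v)=s\el{p}_p$. Hence $v=s\el{(p,i_s(p))}_p$ for a unique $i_s$. Applying $-\star((p,l)\mapsto t_{p,l})$ to this equality we obtain (\ref{eq.in}). The last assertion is (\ref{eq.diag}).
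\end{proof}
We call $i_s(p)$ the {\em colour} of $p$.
\begin{lemma}
\label{l.depend}
Let $t\in T(X)$, $t'\in T(X')$, $F:X\sr T(Z)$ and $F':X'\sr T(Z)$. Assume that $\pi_k(t)=\sigma\el{x_q}_q$, $\pi_k(t')=\sigma\el{x'_q}_q$ and
$$\pi_{i_\sigma(q)}(F(x_q))=\pi_{i_\sigma(q)}(F'(x'_q))$$
for all $q\in Q_{k,\sigma}$. Then $\pi_k(t\star F)=\pi_k(t'\star F')$.
\end{lemma}
\begin{proof}
Observe first that $\pi_k(u)=\pi_k(v)$ implies $\pi_k(u\star H)=\pi_k(v\star H)$ for any $H$. Indeed, $v=u\at{k}v$ by Lemma \ref{l.pi}(3). Hence $v\star H=(u\star H)\at{k}(v\star H)$ by Lemma \ref{l.d}(3), and Lemma \ref{l.pi}(1) applies.

Enlarging $Z$, we may fix an element $t_0\in T(Z)$. Extend $F$ to $X\amalg\{*\}$ by $F(*)=t_0$. Extend $x$ to $P_\sigma$ by $x_p=*$ for $p\notin Q_{k,\sigma}$. By Lemma \ref{l.pi}(2), the elements $t$ and $\sigma\el{x_p}_p$ of $T(X\amalg\{*\})$ have the same image under $\pi_k$. By the observation and (\ref{M5}),
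$$\pi_k(t\star F)=\pi_k(\sigma\el{p}_p\star G)$$
where $G(p)=F(x_p)$. In the same way $\pi_k(t'\star F')=\pi_k(\sigma\el{p}_p\star G')$, where $G'(p)$ is $F'(x'_p)$ on $Q_{k,\sigma}$ and $t_0$ elsewhere.

For every $p\in P_\sigma$ the elements $G(p)$ and $G'(p)$ have the same image under $\pi_{i_\sigma(p)}$. By Lemma \ref{l.pi}(3), $G'(p)=G(p)\at{i_\sigma(p)}G'(p)$. Now (\ref{eq.in}) gives $\sigma\el{p}_p\star G'=\sigma\el{p}_p\star G$.
\end{proof}
For a $K$-sorted set $Y=(Y_l)_{l\in K}$ define a $K$-sorted set $T'(Y)$ by
$$T'(Y)_k=\coprod_{\sigma\in S_k}\ \prod_{q\in Q_{k,\sigma}}Y_{i_\sigma(q)}$$
Let $\wh{Y}=(\coprod_l Y_l)\amalg\{*\}$. Then $T'(Y)_k$ is the subset of $T_k(\wh{Y})$ formed by the elements whose entry at each position has the colour of that position as its sort. Since $Q_{k,e}=\{k\}$ and $i_e(k)=k$, for $y\in Y_k$ we have an element
$$\eta'(y)=\pi_k(\eta(y))=e\el{y}\in T'(Y)_k$$
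Let $\Delta X$ be the constant family with value $X$. Forgetting the sorts of the entries identifies $T'(\Delta X)_k$ with $T_k(X)$. Thus $\prod_k T_k$ is the functor $T'_{\Pi}$ of the appendix.
\begin{problem}
\label{p.sorted}
To construct a monad structure on $T'$ with the unit $\eta'$ such that $\alpha:T'_{\Pi}\sr T$ is an isomorphism of monads.
\end{problem}
\begin{construction}\rm
\label{c.sorted}
A {\em lift} of $u\in T'(Y)_k$ is an element $t\in T(\wh{Y})$ with $\pi_k(t)=u$. A lift of a morphism $f:Y\sr T'(Z)$ is a function $F:\wh{Y}\sr T(\wh{Z})$ such that $F(y)$ is a lift of $f_l(y)$ for all $l$ and $y\in Y_l$. Lifts exist: one fills the missing components with $\pi_l(\eta(*))$ and applies $\alpha$. Set
$$u\star' f=\pi_k(t\star F)\in T_k(\wh{Z})$$
By Lemma \ref{l.depend} this does not depend on the lifts.

We have to check that $u\star'f$ lies in $T'(Z)_k$. Let $\dagger$ be a new element. Define $R:\wh{Z}\sr T(\wh{Z}\amalg\{\dagger\})$ by
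$$R(*)=\eta(\dagger)\qquad\qquad R(z)=\eta(z)\at{l}\eta(\dagger)\quad\mbox{for }z\in Z_l$$
Let $v\in T(\wh{Z})$, $j\in K$ and $\pi_j(v)=\sigma\el{z_q}_q$. Put $z'_q=z_q$ if $z_q\in Z_{i_\sigma(q)}$, and $z'_q=\dagger$ otherwise. By Lemma \ref{l.pi}(1), $R(z_q)$ and $\eta(z'_q)$ have the same image under $\pi_{i_\sigma(q)}$. Apply Lemma \ref{l.depend} to the pairs $(v,R)$ and $(v',\eta)$, where $v'$ is any element with $\pi_j(v')=\sigma\el{z'_q}_q$. It gives $\pi_j(v\star R)=\sigma\el{z'_q}_q$. Consequently
\begin{equation}
\label{eq.test}
\pi_j(v)\in T'(Z)_j\quad\mbox{if and only if}\quad\pi_j(v\star R)=\pi_j(v)
\end{equation}
In particular $\pi_l(F(y)\star R)=\pi_l(F(y))$ for $y\in Y_l$. Therefore
$$\pi_k((t\star F)\star R)=\pi_k(t\star(y\mapsto F(y)\star R))=\pi_k(t\star F)$$
by (\ref{M3}) and Lemma \ref{l.depend}. By (\ref{eq.test}), $u\star'f\in T'(Z)_k$.

Next we verify the axioms. The element $\eta(y)$ is a lift of $\eta'(y)$, and the function $\eta$ is a lift of $\eta'$. This gives (\ref{M1}) and (\ref{M2}) for $T'$. Let $G$ be a lift of $g$. Then $t\star F$ is a lift of $u\star'f$, and $y\mapsto F(y)\star G$ is a lift of $y\mapsto f(y)\star'g$. So (\ref{M3}) for $T'$ is the image under $\pi_k$ of (\ref{M3}) for $T$. A morphism $w:Y\sr Z$ extends to $\wh{w}:\wh{Y}\sr\wh{Z}$, and $y\mapsto\eta(\wh{w}(y))$ is a lift of $y\mapsto\eta'(w(y))$. So (\ref{M4}) for $T'$ follows from (\ref{M4}) for $T$ and the naturality of $\pi_k$.

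It remains to compare the two monads. The units correspond by the definition of $\eta'$. By (\ref{eq.app}), the substitutions correspond if for all $t\in T(X)$ and $F:X\sr T(Z)$ one has
\begin{equation}
\label{eq.compare}
\pi_k(t\star F)=\pi_k(t)\star'f
\end{equation}
where $f:\Delta X\sr T'(\Delta Z)$ is given by $f_l(x)=\pi_l(F(x))$. Let $t'$ and $F'$ be lifts of $\pi_k(t)\in T'(\Delta X)_k$ and of $f$. Let $c:\wh{\Delta Z}\sr Z\amalg\{*\}$ be the function that forgets sorts. The right hand side of (\ref{eq.compare}), as an element of $T_k(Z\amalg\{*\})$, is
$$\pi_k(t'\star(y\mapsto T(c)(F'(y))))$$
If $\pi_k(t)=\sigma\el{x_q}_q$ then $\pi_k(t')=\sigma\el{(i_\sigma(q),x_q)}_q$. Also $\pi_l(T(c)(F'(l,x)))=\pi_l(F(x))$ for all $l$ and $x$. Hence (\ref{eq.compare}) follows from Lemma \ref{l.depend}.
\end{construction}
\begin{theorem}
\label{th.structure}
Let $K$ be a set. Up to isomorphism, the monads on polynomial functors whose unit shape has the set of positions $K$ are exactly the monads $M_{\Pi}$, where $M$ is a monad on a $K$-sorted polynomial functor whose unit has one position in each sort.
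\end{theorem}
\begin{proof}
One direction is Construction \ref{c.sorted}. The other is Lemma \ref{l.app1}.
\end{proof}

\section{Existence of monad structures}

From now on $T$ is a polynomial functor with no monad structure given. A shape of arity zero is called a {\em constant}.

\subsection{Units with one position}
\label{Sec.4}

\begin{problem}
\label{p.linear}
For a shape $e$ of arity one, to construct a monad structure on $T$ with the unit shape $e$.
\end{problem}
\begin{construction}\rm
\label{c.linear}
Set $\eta(x)=e\el{x}$ and $\eta(x)\star f=f(x)$. Every element of shape $e$ is $\eta(x)$ for a unique $x$, and all the axioms hold when $t$ is such an element. It remains to treat $t=s\el{x_p}_p$ with $s\ne e$.

Suppose first that $T$ has a constant $c$. Set
$$s\el{x_p}_p\star f=
\begin{cases}
s\el{y_p}_p&\mbox{if $f(x_p)=\eta(y_p)$ for all $p$}\\
c\el{\,}&\mbox{if some $f(x_p)$ has a shape other than $e$}
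\end{cases}$$
The first line gives (\ref{M2}) and (\ref{M4}), and also $c\el{\,}\star g=c\el{\,}$. If $f(x_p)=\eta(y_p)$ for all $p$, then both sides of (\ref{M3}) are computed by the same rule from $s$ and the elements $g(y_p)$. If some $f(x_p)$ has a shape other than $e$, then so does $f(x_p)\star g$, and both sides of (\ref{M3}) equal $c\el{\,}$.

Suppose now that $T$ has no constants. Choose a position $h_s\in P_s$ for every $s\in S$ and let $hd(s\el{x})=x_{h_s}$. For $s\ne e$ set
$$s\el{x_p}_p\star f=s\el{hd(f(x_p))}_p$$
Axioms (\ref{M2}) and (\ref{M4}) hold because $hd(\eta(y))=y$. For elements $u$ of any shape we have $hd(u\star g)=hd(g(hd(u)))$. Hence both sides of (\ref{M3}) equal $s\el{hd(g(hd(f(x_p))))}_p$.
\end{construction}

\subsection{Arbitrary units}
\label{Sec.5}

A product of polynomial functors is polynomial. Its shapes are families of shapes, and the positions of a family form the disjoint union of the positions of its members.
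\begin{theorem}
\label{th.unit}
For a shape $e$ of a polynomial functor $T$ the following are equivalent:
\begin{enumerate}
\item $T$ has a monad structure with the unit shape $e$,
\item there are polynomial functors $T_k$, shapes $e_k$ of $T_k$ of arity one, and an isomorphism of functors $\prod_k T_k\sr T$ that takes $(e_k)_k$ to $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first condition implies the second by Construction \ref{c.alpha}. Conversely, Construction \ref{c.linear} gives each $T_k$ a monad structure with the unit shape $e_k$. The product of these monads (Example \ref{ex.product}) has the unit shape $(e_k)_k$, and we transport it along the isomorphism.
\end{proof}
Let $S\ne\emptyset$, let $m$ be the least arity of a shape of $T$, and let $I$ be a set of cardinality $m$. Choose injections $I\sr P_s$ for all $s$, and let $P'_s$ be the complements of their images. This gives an isomorphism
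\begin{equation}
\label{eq.split}
T(X)\cong X^I\times T_0(X)\qquad\qquad T_0(X)=\coprod_{s\in S}X^{P'_s}
\end{equation}
\begin{lemma}
\label{l.minimal}
If $m\ge 1$ then every shape of arity $m$ is the unit shape of a monad structure. If $m$ is finite, possibly zero, then so is every shape of arity $m+1$.
\end{lemma}
\begin{proof}
The functor $X^I$ is a product of identity functors. In the second case the given shape $e$ has arity one in $T_0$, and Theorem \ref{th.unit} applies to (\ref{eq.split}). In the first case choose the injection for $e$ to be a bijection, so that $e$ is a constant of $T_0$. Pick $i\in I$. Then $e$ has arity one in $X\times T_0(X)$, and Theorem \ref{th.unit} applies to $X^{I\setminus\{i\}}\times(X\times T_0(X))$.
\end{proof}
\begin{theorem}
\label{th.exist}
A polynomial functor $T$ has a monad structure if and only if one of the following holds:
\begin{enumerate}
\item $T$ has a shape of arity one,
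\item $T$ has at least one shape and no constants,
\item $T$ is isomorphic to the constant functor $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first condition is sufficient by Construction \ref{c.linear} and the second by Lemma \ref{l.minimal}. The functor $1$ is the empty product of monads.

Conversely, let $T$ have a monad structure. Then it has a shape, namely $e$. Suppose that the second and the third conditions fail. Then $T$ has a constant and $K\ne\emptyset$. Under $\alpha$ this constant corresponds to a family of constants $c_k$ of the functors $T_k$. Replacing one member of the family by $e$ we obtain a shape of arity one.
\end{proof}
\begin{proposition}
\label{pr.bound}
Let the least arity $m$ be finite and let $a_{m+1}$ be the number of shapes of arity $m+1$. The set $K$ of positions of the unit shape of any monad structure on $T$ satisfies
$$m\le|K|\le m+a_{m+1}$$
\end{proposition}
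\begin{proof}
Let $C\subset K$ be the set of $k$ such that $T_k$ has no constants. For $k\notin C$ choose a constant $c_k$ of $T_k$. The least arity of a shape of $T_k$ is one for $k\in C$ and zero otherwise. Since $\alpha$ preserves arities, $|C|=m$.

For $j\in K\setminus C$ consider the family that equals $e$ on $C\cup\{j\}$ and $c_k$ at every other $k$. It is a shape of arity $m+1$, and different $j$ give different shapes. Hence $|K\setminus C|\le a_{m+1}$.
\end{proof}

\subsection{Lists, monomials and composites}
\label{Sec.6}

\begin{corollary}
\label{cor.lists}
\
\begin{enumerate}
\item The unit of every monad structure on the list functor is $x\mapsto[x]$.
\item The units of monad structures on the non-empty list functor are exactly $x\mapsto[x]$ and $x\mapsto[x,x]$.
\item Both statements remain true if lists of length $\omega$ are allowed.
\end{enumerate}
\end{corollary}
\begin{proof}
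For lists $m=0$ and $a_1=1$, so $|K|\le 1$ by Proposition \ref{pr.bound}. The case $K=\emptyset$ is excluded because the functor is not $1$. For non-empty lists $m=1$ and $a_2=1$, so $|K|$ is $1$ or $2$. Both values occur by Lemma \ref{l.minimal}. An additional shape of infinite arity changes neither $m$ nor $a_{m+1}$.
\end{proof}
The unit of the zip applicative structure of \cite{MP} is the infinite list $[x,x,\dots]$. By the third statement it is not the unit of any monad, whether or not the empty list is allowed.
\begin{example}\rm
The factorization in Theorem \ref{th.unit} is not determined by $T$ and $e$. The non-empty list functor can be written as
$$X\times\coprod_{n\ge 0}X^n\qquad\mbox{and as}\qquad(1+X)\times\coprod_{n\ge 0}X^{2n+1}$$
All four factors have a shape of arity one, so each factorization gives a monad with the unit $[x,x]$.
\end{example}
\begin{corollary}
\label{cor.monomial}
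Let $A$ be a set and $n$ a natural number. Up to isomorphism, the monads on the functor $A\times X^n$ are exactly the monads of Example \ref{ex.category} defined by the small categories with $n$ objects for which $\prod_k S_k$ has the cardinality of $A$. Here $S_k$ is the set of morphisms with domain $k$.
\end{corollary}
\begin{proof}
Such a category defines a monad on $\prod_k(S_k\times X)\cong A\times X^n$. Conversely, let a monad structure be given. Then $|K|=n$. For $\sigma\in S_k$, the family that equals $\sigma$ at $k$ and $e$ elsewhere has arity $|Q_{k,\sigma}|+n-1$. Since all arities are $n$, the set $Q_{k,\sigma}$ has one element. So every shape of $T'$ has one position, and the claim follows from Construction \ref{c.sorted} and Example \ref{ex.category}.
\end{proof}
\begin{corollary}
\label{cor.composite}
Let $U$ be a polynomial functor with a constant and at least one other shape. Let $T$ be a polynomial functor with at least one shape and with all arities at least two. Then the functor $X\mapsto U(T(X))$ has no monad structure.
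\end{corollary}
\begin{proof}
A shape of the composite is a shape of $U$ with a shape of $T$ at each position, and its arity is the sum of the arities of the latter. So the composite has a constant, at least two shapes, and no shape of arity one. Theorem \ref{th.exist} applies.
\end{proof}
For example, $U$ can be the list functor or $1+X$, and $T$ a reader or state functor with at least two states.

The functor of finite multisets is not polynomial, but the proof of Lemma \ref{l.d}(4) settles the question about units for it too.
\begin{proposition}
The unit of every monad structure on the functor of finite multisets is the singleton.
\end{proposition}
\begin{proof}
Let $\eta(*)$ have $n$ elements. Let $K=\{1,\dots,n\}$ and let $b$ be the multiset that contains each element of $K$ once. Set $\dd_k\,t_k=b\star(k\mapsto t_k)$. Lemma \ref{l.d}(1) and (3) hold with the same proofs, and $\dd_k\,\eta(k)=b$. If $n=0$ then by (1) any two multisets on a set are equal. So $n\ge 1$.

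Both projections of the multiset $v=\dd_k\,\dd_l\,\eta(k,l)$ equal $b$. Hence $v$ is the graph of a permutation $\gamma$ of $K$. Any permutation $\theta$ of $K$ fixes $b$, so $\dd_l\,\eta(k,\theta(l))=\dd_l\,\eta(k,l)$ by (\ref{M5}). Therefore $v$ is fixed by $(k,l)\mapsto(k,\theta(l))$, which means that $\theta(\gamma(k))=\gamma(k)$ for all $k$. Thus $K$ has no non-trivial permutations and $n=1$.
\end{proof}

\section{Appendix: many-sorted monads}

We recall here, in the notation used above, some well known constructions.

A $K$-sorted polynomial functor is an endofunctor of the category of $K$-sorted sets of the form
$$M(Y)_k=\coprod_{\sigma\in S_k}\ \prod_{q\in Q_{k,\sigma}}Y_{i(k,\sigma,q)}$$
A monad structure $(\eta',\star')$ on it is defined as in Definition \ref{d.monad}, with all functions required to preserve sorts. Its unit is given by one shape in each sort. The unit is cartesian exactly when each of these shapes has one position.

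Set $M_{\Pi}(X)=\prod_k M(\Delta X)_k$. For $x\in X$, $(u_k)_k\in M_{\Pi}(X)$ and $F:X\sr M_{\Pi}(Z)$ let
\begin{equation}
\label{eq.app}
\eta(x)=(\eta'_k(x))_k\qquad\qquad(u_k)_k\star F=(u_k\star'f)_k
\end{equation}
where $f:\Delta X\sr M(\Delta Z)$ is the morphism with $f_l(x)=F(x)_l$.
\begin{lemma}
\label{l.app1}
The functor $M_{\Pi}$ is polynomial and (\ref{eq.app}) is a monad structure on it. If the unit of $M$ has one position in each sort, then the positions of the unit shape of $M_{\Pi}$ are in bijection with $K$.
\end{lemma}
\begin{proof}
The functor is a product of polynomial functors. The $k$-th component of each of the axioms (\ref{M1})--(\ref{M4}) is the same axiom for $M$ in the sort $k$. The unit shape of $M_{\Pi}$ is the family of the unit shapes of $M$.
\end{proof}
\begin{example}\rm
\label{ex.product}
Monads on polynomial functors $T_k$ define a $K$-sorted monad with $M(Y)_k=T_k(Y_k)$. In this case $M_{\Pi}$ is their product.
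\end{example}
\begin{example}\rm
\label{ex.category}
Suppose that every shape of $M$ has exactly one position. Then $M$ is given by a directed graph with the set of vertices $K$: a shape $\sigma\in S_k$ is an edge from $k$ to the colour $i(\sigma)$ of its position. By the Yoneda lemma, natural transformations between two such functors are the morphisms of graphs that fix the vertices. The square of $M$ corresponds to the graph of paths of length two. A monad structure on $M$ is therefore the same as a category structure on the graph.

In this case $M_{\Pi}(X)=\prod_k(S_k\times X)$. The $k$-th component of $(\sigma_k,x_k)_k\star F$ is $(\rho,z)$, where $(\tau,z)=F(x_k)_{i(\sigma_k)}$ and $\rho$ is $\sigma_k$ followed by $\tau$. These are the dependently typed update monads of Ahman and Uustalu \cite{AU}.
\end{example}

\end{document}
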